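\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.25in]{geometry}
\setlist[enumerate,1]{label={(\arabic*)}}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\image}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sHom}{\operatorname{\mathscr{H}om}}
\newcommand{\Spec}{\operatorname{Spec}}
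\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Multiplier ideals via proper morphisms]{Multiplier ideals and klt singularities via proper morphisms and alterations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonald showed that the de Fernex--Hacon multiplier ideal of a normal excellent $\bQ$-scheme $X$ with a dualizing complex is generated by the images of maps $\pi_*\omega_Y\to\cO_X$, where $\pi\colon Y\to X$ is a regular alteration. We extend this formula to all proper surjective morphisms from regular schemes and to all higher direct images. We also compute exactly which part of the multiplier ideal comes from alterations of degree at most $d$. Locally, the multiplier ideal is isomorphic to a single direct image, and $X$ has klt type if and only if $\cO_X$ is locally of the form $\pi_*\omega_Y$. The extension to proper morphisms fails in every positive characteristic, where it has to be replaced by a statement about test ideals.
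\end{abstract}

\maketitle

\section{Introduction}

Fix an integral normal $\bQ$-scheme $X$ that is noetherian and excellent and admits a dualizing complex. Fix also a finite formal product $I=\prod\sJ_k^{a_k}$ of nonzero ideal sheaves with positive rational exponents. Multiplier ideals were first defined when $K_X$ is $\bQ$-Cartier. De Fernex and Hacon \cite{dFH09} removed this restriction by using the fractional ideals $\fa_m=\cO_X(-mK_X)$. On a log resolution $\mu\colon X'\to X$ with $\fa_m\cO_{X'}=\cO_{X'}(-G)$ and $\sJ_k\cO_{X'}=\cO_{X'}(-E_k)$, put
\[
\sJ_m(X,I)=\mu_*\cO_{X'}\Big(K_{X'}-\big\lfloor\tfrac1mG+\textstyle\sum a_kE_k\big\rfloor\Big).
\]
For sufficiently divisible $m$ this ideal is independent of $m$, and it is then the \emph{multiplier ideal} $\sJ(X,I)$. It contains every $\sJ_m(X,I)$. The scheme $X$ has \emph{klt type} when $\sJ(X)=\cO_X$. We need one variant: $\sJ_{\le d}(X,I)$ is given by the same formula with $m=d!$ and with $\fa_m$ replaced by its submodule $\sum_{i=1}^d\fa_i^{m/i}$. Thus $\sJ_d\subseteq\sJ_{\le d}\subseteq\sJ_{d!}$.

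By a \emph{cover} we mean a proper surjective morphism $\pi\colon Y\to X$, of any relative dimension, such that $Y$ is regular and each of its components dominates $X$. It is a \emph{log cover} of $(X,I)$ if $\sJ_k\cO_Y=\cO_Y(-E_k)$ for divisors $E_k$ whose sum has simple normal crossing (snc) support. We then write $E_Y=\sum a_kE_k$ and
\[
\sT^j_\pi(I)=\image\Big(\sHom_X(R^j\pi_*\omega_Y,\cO_X)\otimes R^j\pi_*\omega_Y(-\fl{E_Y})\longrightarrow\cO_X\Big),
\]
where the arrow is evaluation. A generically finite (log) cover is a (log) \emph{alteration}, and its degree is the sum of the degrees of its components.

The main theorem of McDonald \cite{McD23} says that $\sJ(X,I)$ is the sum of the $\sT^0_\pi(I)$ over all log alterations. Epstein, McDonald, R.G.\ and Schwede \cite{EMRS25} used it to identify $\sJ(X)$ with the test ideal of a closure operation built from the same alterations. McDonald's proof takes norms in a Galois closure. It is therefore tied to generically finite maps, and it does not determine what alterations of a given degree contribute. Our main result settles both points.

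\begin{thm}\label{main}
Let $X$ and $I$ be as above.
\begin{enumerate}
\item We have
\[
\sJ(X,I)=\sum_{\pi\colon Y\to X}\ \sum_{j\ge0}\sT^j_\pi(I),
\]
where $\pi$ runs over all log covers of $(X,I)$.
\item For each $x\in X$ there are a log cover $\pi$ and, near $x$, an injection $\pi_*\omega_Y\to\cO_X$ that restricts to an isomorphism $\pi_*\omega_Y(-\fl{E_Y})\cong\sJ(X,I)$. The generic fiber of $\pi$ can be taken geometrically connected with trivial canonical sheaf.
\item For every $d\ge2$ we have
\[
\sJ_{\le d}(X,I)=\sum_{\deg\pi\le d}\sT^0_\pi(I),
\]
where $\pi$ runs over log alterations. Near a given point, one alteration of degree $d$ and one map $\pi_*\omega_Y\to\cO_X$ suffice, and the resulting surjection $\pi_*\omega_Y(-\fl{E_Y})\to\sJ_{\le d}(X,I)$ splits.
\end{enumerate}
\end{thm}

Taking $d$ large in (3) recovers McDonald's theorem, which we do not use. Parts (2) and (3) rest on explicit hypersurfaces. The main work is to show that every $\sT^j_\pi(I)$ lies in the multiplier ideal, and this comes from the following inequality. Here $A_w(\eta)$ is the order of $\eta$ along a divisorial valuation $w$, measured against forms with logarithmic poles.

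\begin{lemma}\label{key}
Suppose $X=\Spec R$ is local and $K_X=\div\theta\ge0$. Let $Y\to X$ be a cover with $Y$ connected, let $\phi\colon H^0(Y,\omega_Y)\to R$ be $R$-linear, and let $\eta\in H^0(Y,\omega_Y)$. For every divisorial valuation $v$ of $K(X)$,
\[
A_v\big(\phi(\eta)\theta\big)\ \ge\ \lim_{m\to\infty}\frac{v(\fa_m)}m+\inf_{w|v}A_w(\eta),
\]
where $w$ runs over the divisorial valuations of $K(Y)$ that restrict to $v$.
\end{lemma}

This is a local form of the positivity of direct images. We prove it with Viehweg's fiber product trick \cite{Vie83} and Koll\'ar's vanishing theorem \cite{Kol86}, which holds in our setting by work of Murayama \cite{Mur25}.

McDonald was looking for a klt counterpart of the theorem of Kov\'acs and Bhatt \cite{Kov00,Bha12}: a variety in characteristic zero has rational singularities exactly when $\cO_X\to R\pi_*\cO_Y$ splits for every proper surjection $\pi$. Theorem \ref{main} gives a counterpart that, like theirs, places no restriction on the dimension of $Y$.

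\begin{cor}\label{klt}
If $X$ is local, the following are equivalent.
\begin{enumerate}
\item $X$ has klt type.
\item $\cO_X\cong\pi_*\omega_Y$ for some cover $\pi\colon Y\to X$.
\item $\cO_X$ is a direct summand of $R\pi_*\omega_Y[j]$ for some cover $\pi$ and some $j$.
\item $\cO_X$ is a direct summand of $\pi_*(\omega_Y^{\otimes m})$ for some cover $\pi$ and some $m\ge1$.
\item There is a connected alteration $Z\to X$ such that $\cO_X$ is a direct summand of $R\pi_*\omega_Y[r]$ for every connected cover $\pi$ that factors through $Z$. Here $r$ is the dimension of the generic fiber of $\pi$.
\end{enumerate}
\end{cor}

Part (3) of the theorem tells us when the degrees in McDonald's formula can be bounded. For $X$ local of klt type, let $\delta(X)$ be the least degree of an alteration for which $\cO_X$ is a summand of $\pi_*\omega_Y$.

\begin{cor}\label{degree}
Suppose $X$ is local of positive dimension.
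\begin{enumerate}
\item There is a $d$ such that the log alterations of degree at most $d$ compute $\sJ(X,I)$ for every $I$ if and only if $\bigoplus_{m\ge0}\cO_X(-mK_X)$ is finitely generated.
\item Suppose $X$ is $\bQ$-Gorenstein and klt, and let $a(X)$ be the least log discrepancy of a divisor over $X$. Then $\delta(X)\ge1/a(X)$. For each $d\ge2$ there is a surface singularity for which both sides equal $d$.
\item If $(X,\Delta)$ is klt for some $\Delta\ge0$ with $m(K_X+\Delta)$ Cartier, then $\delta(X)\le\max(m,2)$.
\end{enumerate}
\end{cor}

In particular, $\delta$ is not bounded in terms of the dimension alone. The recent preprint \cite{OAI26} proves that $\epsilon$-lc Fano contractions of dimension $n$ have, near each closed point of the base, klt complements of index bounded in terms of $n$ and $\epsilon$. Apply this to the identity contraction and combine it with (2) and (3). It follows that, on a class of complex klt singularities of fixed dimension, \emph{$\delta$ is bounded if and only if $a$ is bounded away from zero}. No other statement in this paper depends on \cite{OAI26}.

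Finally, one would like Theorem \ref{main}(1) to hold in all characteristics. It does not.

\begin{prop}\label{fail}
Over every algebraically closed field of characteristic $p>0$ there is a projective surjection $\pi\colon Y\to X$ from a smooth threefold to a normal affine surface such that $\cO_X$ is a direct summand of $\pi_*\omega_Y$, although no boundary makes $X$ log canonical.
\end{prop}

The formula survives for the test ideal if one keeps only the Frobenius stable part of the direct images; see Proposition \ref{test}.

\section{Characteristic zero}

\subsection*{Preliminaries}

We use resolution of singularities in the form given by Temkin \cite{Tem08,Tem18}. In particular, a log resolution can be taken to be the blowup of an ideal, and to be an isomorphism away from the singular locus and the closed set being resolved. For $Y$ regular, separated and of finite type over $X$, the sheaf $\omega_Y$ is, on each component, the nonzero cohomology sheaf of the exceptional pullback of the dualizing complex of $X$.

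Until the proof of Theorem \ref{main}, $X=\Spec R$ is local with function field $K$. Fix a nonzero section $\theta$ of $\omega_X$ and put $K_X=\div\theta\ge0$. The $\fa_m$ then form a graded sequence of nonzero ideals of $R$.

Let $Y$ be regular, connected and dominant over $X$, with function field $L$ of transcendence degree $r$ over $K$. The generic stalk of $\omega_Y$ is $\omega_L=\omega_K\otimes_K\Omega^r_{L/K}$. A valuation $w$ of $L$ is \emph{divisorial} if $w=c\ord_F$ with $c\in\bQ_{>0}$ and $F$ a prime divisor on a cover with function field $L$. For $\eta\in\omega_L$ we put
\[
A_w(\eta)=c\,(1+\ord_F\eta).
\]
We write $w|v$ when $w$ is divisorial and restricts to $v$. We also set
\[
A(v)=A_v(\theta),\qquad v(I)=\sum a_kv(\sJ_k),\qquad v(\fa_\bullet)=\lim_m\frac{v(\fa_m)}m=\inf_m\frac{v(\fa_m)}m .
\]

\begin{lemma}\label{snc}
Let $Y$ be a nonempty open subset of a connected cover, let $E$ be a $\bQ$-divisor on $Y$ whose fractional part has snc support, and let $\eta\in\omega_L$. Then $\eta\in H^0(Y,\omega_Y(-\fl E))$ if and only if $A_w(\eta)>w(E)$ for all divisorial $w$ centered on $Y$. In that case, for each nonzero $c\in R$ there is $\epsilon>0$ such that $A_w(\eta)>w(E)+\epsilon w(c)$ for all such $w$.
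\end{lemma}

\begin{proof}
The inequalities for the prime divisors of $Y$ say exactly that $\div\eta\ge\fl E$. They imply the others because $(Y,E-\fl E)$ is klt \cite[Corollary 2.11]{Kol13}. For the last claim, pass to a log resolution of $E$ and $\div c$, choose a rational $\epsilon>0$ with $\fl{E+\epsilon\div c}=\fl E$ there, and apply the first claim.
\end{proof}

For a connected log cover we therefore have
\begin{equation}\label{sections}
H^0(Y,\omega_Y(-\fl{E_Y}))=\{\eta\in\omega_L : A_w(\eta)>w(I)\text{ for all divisorial }w\},
\end{equation}
so this module depends only on $L$ and $I$. Likewise
\begin{equation}\label{Jm}
\sJ_m(X,I)=\{f\in K : v(f)+A(v)>\tfrac1mv(\fa_m)+v(I)\text{ for all divisorial }v\}.
\end{equation}
The ideal $\sJ_{\le d}(X,I)$ has the same description with $\min_{1\le i\le d}\frac1iv(\fa_i)$ in place of $\frac1mv(\fa_m)$.

The next lemma is the logarithmic ramification formula. The quantity $w(\alpha)$ in it is, up to normalization, the weight function of \cite{MN15}.

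\begin{lemma}\label{hurwitz}
Let $K\subseteq K'\subseteq L$ be finitely generated extensions and put $r=\trdeg_{K'}L$. Let $w$ be a divisorial valuation of $L$ whose restriction $v$ to $K'$ is nontrivial. Then $v$ is divisorial. For $0\ne\alpha\in\Omega^r_{L/K'}$ the maximum
\[
w(\alpha):=\max\{w(y) : \alpha=y\,\dlog x_1\wedge\dots\wedge\dlog x_r\text{ with }y,x_i\in L^\times\}
\]
exists, and $A_w(\vartheta\otimes\alpha)=A_v(\vartheta)+w(\alpha)$ for all $\vartheta\in\omega_{K'}$.
\end{lemma}

\begin{proof}
By Zariski's criterion, a nontrivial discrete valuation $w$ of $L$ with center $\fp$ on the excellent ring $R$ satisfies
\[
\trdeg_{k(\fp)}k(w)\le\operatorname{ht}\fp+\trdeg_KL-1,
\]
with equality exactly when it is divisorial. Since $\trdeg_{k(v)}k(w)\le r$, equality for $w$ forces equality for $v$.

Let $U\supseteq V$ be the valuation rings of $w$ and $v$, with uniformizers $u$ and $t$. The $U$-span $\Lambda\subseteq\Omega_{L/K'}$ of all the forms $\dlog x$ is generated by $dU$ and $\dlog u$. So it is a lattice, and it has a basis of the form $\dlog x_1,\dots,\dlog x_r$. Hence $w(\alpha)$ exists and is the order of $\alpha$ with respect to $\bigwedge^r\Lambda$. The formula amounts to
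\[
u^{-1}\omega_U=t^{-1}\omega_V\otimes_V\textstyle\bigwedge^r\Lambda.
\]
This may be checked after a local \'etale extension of $U$. After adjoining a root of a unit and changing $u$, we may thus assume $t=u^e$. Then $V'=V[u]$ is a discrete valuation ring with uniformizer $u$, and $U$ is essentially smooth over $V'$ because the residue characteristic is zero. As $du=0$, we get $\Lambda=\Omega_{U/V'}$ and $\omega_U=\omega_{V'}\otimes\bigwedge^r\Lambda$. Finally, the different of $V'/V$ is $(u^{e-1})$, so $u^{-1}\omega_{V'}=t^{-1}\omega_V\otimes V'$.
\end{proof}

When $L/K'$ is finite, the lemma and the inequality $v(\Tr y)\ge\min_{w|v}w(y)$ give
\begin{equation}\label{finite}
A_w(\vartheta)=A_v(\vartheta)\quad(\vartheta\in\omega_{K'}),\qquad A_v(\Tr\eta)\ge\min_{w|v}A_w(\eta)\quad(\eta\in\omega_L).
\end{equation}

We use the Bertini theorem of Lyu and Murayama \cite[Theorem 10.1 and Remark 10.2]{LM22} in the following form. Let $W$ be regular, let $g\colon W\to\bP^N_R$ be proper, and let $B$ be an snc divisor on $W$. A hyperplane $H$ with general rational coefficients avoids any given finite set of points. Its pullback $g^*H$ is a regular divisor, possibly empty, that has no component in common with $B$, and $B+g^*H$ is snc.

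We will need Koll\'ar's global generation theorem over $R$. It follows from injectivity by the usual argument, which we recall.

\begin{lemma}\label{gg}
Let $W$ be regular and $g\colon W\to\bP^N_R$ proper. Then $(g_*\omega_W)(N+1)$ is globally generated.
\end{lemma}

\begin{proof}
Put $\cF=g_*\omega_W$. By Castelnuovo--Mumford regularity it suffices to prove $H^i(\cF(k))=0$ for $i,k>0$. We use induction on $N$, the case $N=0$ being clear. Take a general hyperplane $H\cong\bP^{N-1}_R$ that avoids the associated points of $R^1g_*\omega_W$, and put $D=g^*H$. The adjunction sequence pushes forward to an exact sequence
\[
0\to\cF(k)\to\cF(k+1)\to(g_*\omega_D)(k)\to0.
\]
Murayama's injectivity theorem \cite[Theorem B(ii)]{Mur25}, applied to each component of $W$ over its image in $X$, says that
\[
H^1(W,\omega_W\otimes g^*\cO(k))\to H^1(W,\omega_W(D)\otimes g^*\cO(k))
\]
is injective for $k>0$. So the sequence is exact on global sections, and $H^1(\cF(k))\to H^1(\cF(k+1))$ is injective. For $i\ge2$ the map $H^i(\cF(k))\to H^i(\cF(k+1))$ is injective by induction. Serre vanishing concludes the proof.
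\end{proof}

The last preliminary is a uniform estimate for graded sequences, as in \cite[Section 2]{JM12}.

\begin{lemma}\label{uniform}
Let $Z\to X$ be a resolution, with log discrepancy function $A_Z$. For each $n\ge1$ there is an $m$ such that, for all divisorial valuations $v$ of $K$,
\[
\tfrac1mv(\fa_m)<v(\fa_\bullet)+\tfrac1nA_Z(v).
\]
\end{lemma}

\begin{proof}
Let $\fj_n$ be the asymptotic multiplier ideal of $\fa_\bullet\cO_Z$ with exponent $n$, and choose $m$ with $\fj_n=\sJ(Z,(\fa_m\cO_Z)^{n/m})$. By definition, $v(\fj_n)+A_Z(v)>\frac nmv(\fa_m)$. The subadditivity theorem of \cite{DEL00} holds on regular excellent $\bQ$-schemes \cite[Appendix]{JM12}, and it gives $\fa_{kn}\cO_Z\subseteq\fj_{kn}\subseteq\fj_n^k$ for all $k$. Hence $v(\fj_n)\le nv(\fa_\bullet)$.
\end{proof}

\subsection*{Results}

We first construct covers that realize the multiplier ideal.

\begin{prop}\label{cy}
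There are a log cover $Y\to X$, whose generic fiber is geometrically connected with trivial canonical sheaf, and an injection $H^0(Y,\omega_Y)\to R$ that maps $H^0(Y,\omega_Y(-\fl{E_Y}))$ onto $\sJ(X,I)$.
\end{prop}

\begin{proof}
Choose $m\ge3$ with $\sJ_m(X,I)=\sJ(X,I)$. As in \cite{dFH09}, let $g$ be a general rational linear combination of generators of $\fa_m$. Take a log resolution $X'$ of $\fa_m$ and $I$, with $\fa_m\cO_{X'}=\cO_{X'}(-G)$. By Bertini, $\div g=G+B$, where $B$ is regular and transverse to $G+E_{X'}$. Thus $\fl{\frac1m\div g+E_{X'}}=\fl{\frac1mG+E_{X'}}$, and Lemma \ref{snc} gives
\begin{equation}\label{general}
\sJ(X,I)=\{f\in K : v(f)+A(v)-\tfrac1mv(g)>v(I)\text{ for all divisorial }v\}.
\end{equation}

Let $Y$ be a log cover whose generic fiber is the smooth hypersurface
\[
Y_K=\{gx_1^m+x_2^m+\dots+x_m^m=0\}\subseteq\bP^{m-1}_K.
\]
The canonical sheaf of $Y_K$ is generated by the form $\alpha=x_{m-1}^{1-m}\,dx_1\wedge\dots\wedge dx_{m-2}$, written in the chart $x_m=1$. Over a field $K'=K(u)$ with $u^m=g$, the substitution $y_1=ux_1$ identifies $Y_{K'}$ with $\Phi_{K'}$, where $\Phi$ is the Fermat hypersurface over $\bQ$. It identifies $\alpha$ with $u^{-1}\alpha_0$, where $\alpha_0$ generates $\omega_{\Phi/\bQ}$.

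Let $v$ be a divisorial valuation of $K$, and let $v'$ be an extension to $K'$ with valuation ring $V'$. The scheme $\Phi_{V'}$ is smooth and proper over $V'$, and $\alpha_0$ generates its relative canonical sheaf. So $w'(\alpha_0)\ge0$ for all $w'|v'$, with equality for the valuation of the closed fiber. By Lemma \ref{hurwitz} and \eqref{finite},
\[
\min_{w|v}A_w(f\theta\otimes\alpha)=v(f)+A(v)-\tfrac1mv(g)\qquad(f\in K).
\]
In \eqref{sections}, the valuations that are trivial on $K$ only require $\eta$ to be regular on $Y_K$, that is, of the form $f\theta\otimes\alpha$. By \eqref{general}, the map $f\theta\otimes\alpha\mapsto f$ therefore identifies $H^0(Y,\omega_Y(-\fl{E_Y}))$ with $\sJ(X,I)$.

This map also sends $H^0(Y,\omega_Y)$ into $R$. Indeed, if $v$ is the order along a prime divisor of $X$, then $A(v)-\frac1mv(g)\le1$, so $v(f)>-1$ whenever $f\theta\otimes\alpha$ is regular.
\end{proof}

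To obtain all of $\sJ_{\le d}(X,I)$ in degree $d$, we adjoin a root of a general polynomial whose coefficients are anticanonical sections.

\begin{prop}\label{spectral}
Let $d\ge2$. There are a log alteration $Y\to X$ of degree $d$ and $R$-linear maps
\[
\phi\colon H^0(Y,\omega_Y)\to R,\qquad\sigma\colon\sJ_{\le d}(X,I)\to H^0(Y,\omega_Y(-\fl{E_Y}))
\]
such that $\phi(\sigma(f))=f$ for all $f$.
\end{prop}

\begin{proof}
Let $T$ be the coordinate on $\bA^1_R\subseteq\bP^1_R$. Consider the linear system of degree $d$ on $\bP^1_R$ spanned by $T^d$ and the $bT^{d-i}$, where $1\le i\le d$ and $b$ runs over generators of $\fa_i$. It has no base points at infinity or on $\bP^1_K$. Its base ideal on $\bA^1_R$ is
\[
\fb=(T^d)+\fa_1T^{d-1}R[T]+\dots+\fa_dR[T].
\]
Let $W\to\bP^1_R$ be a log resolution of $\fb$ and $I$, with $\fb\cO_W=\cO_W(-G)$, and let $W^\circ$ be the preimage of $\bA^1_R$. A general member of the system is defined by a polynomial
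\[
P=T^d+b_1T^{d-1}+\dots+b_d,\qquad b_i\in\fa_i.
\]
By Bertini, it pulls back to $G+Y$, where $Y\subseteq W^\circ$ is regular, is transverse to $G+E_W$, and contains no exceptional divisor. Since $P$ is monic, each component of $Y$ dominates $X$. So $Y$ is a log alteration with generic fiber $\Spec K[T]/(P)$. In particular $P$ is separable. We also have $\fl{E_Y}=\fl{E_W}|_Y$.

Define
\[
\phi(\theta\otimes y)=\Tr(Ty),\qquad\sigma(f)=f\theta\otimes\frac{T^{d-2}}{P'(T)}.
\]
Euler's formula $\Tr(T^{d-1}/P'(T))=1$ gives $\phi(\sigma(f))=f$. It remains to check that the two maps have the stated targets.

Let $v$ be the order along a prime divisor of $X$ that has coefficient $k$ in $K_X$, and let $w|v$ be an extension to a component of $Y$. Since $v(b_i)\ge ik$, the equation $P(T)=0$ gives $w(T)\ge k$. If $\theta\otimes y$ is regular on $Y$, then $w(y)>-A(v)=-k-1$. Hence $v(\Tr(Ty))>-1$, and $\phi$ takes values in $R$.

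Now let $f\in\sJ_{\le d}(X,I)$ and put $\xi=f\theta\otimes T^{d-2}dT\in\omega_{K(T)}$. We claim that
\[
A_w(\xi)>w(\fb)+w(I)
\]
for every divisorial $w$ centered on $W^\circ$. If $w$ is trivial on $K$, the right side is $0$, and the claim holds because $\xi$ is regular on $\bA^1_K$ for $d\ge2$. Otherwise let $v=w|_K$, and choose $i\le d$ with $v(f)+A(v)>\frac1iv(\fa_i)+v(I)$. We have
\[
w(\fb)\le\big(1-\tfrac1i\big)w(T^d)+\tfrac1iw(\fa_iT^{d-i})=(d-1)w(T)+\tfrac1iv(\fa_i).
\]
On the other hand $T^{d-2}dT=T^{d-1}\dlog T$, so Lemma \ref{hurwitz} gives $A_w(\xi)\ge v(f)+A(v)+(d-1)w(T)$. This proves the claim.

By Lemma \ref{snc}, $\xi/P$ is a section of $\omega_W(Y-\fl{E_W})$ over $W^\circ$. Its residue along $Y$ is $\pm\sigma(f)$, which is therefore a section of $\omega_Y(-\fl{E_Y})$.
\end{proof}

We turn to the reverse containments. For alterations, the characteristic polynomial takes over the role played by the norm in \cite{McD23}.

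\begin{prop}\label{charpoly}
If $\pi$ is a log alteration of degree at most $d$, where $d\ge1$, then $\sT^0_\pi(I)\subseteq\sJ_{\le d}(X,I)$.
\end{prop}

\begin{proof}
We may assume $Y$ is connected, with function field $L$. Any $\phi\colon H^0(Y,\omega_Y)\to R$ has the form $\phi(\theta\otimes y)=\Tr(hy)$ for some $h\in L$.

Let $V$ be the local ring of a prime divisor of $X$, with uniformizer $t$ and coefficient $k$ in $K_X$. Then $Y_V=\Spec S$, where $S$ is the integral closure of $V$ in $L$. Moreover $\omega_S=t^{-k}\theta\otimes S^\vee$, where $S^\vee$ is the dual of $S$ under the trace form. So $\Tr(t^{-k}hS^\vee)\subseteq V$, which means $t^{-k}h\in S$. As this holds for every $V$, the characteristic polynomial $T^e+b_1T^{e-1}+\dots+b_e$ of $h$ has $b_i\in\fa_i$, where $e=[L:K]\le d$.

It follows that $w(h)\ge\min_{i\le d}\frac1iv(\fa_i)$ for every divisorial $v$ and every $w|v$. If $\theta\otimes y$ is a section of $\omega_Y(-\fl{E_Y})$, then $w(y)+A(v)>v(I)$ for each of the finitely many $w|v$. Hence
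\[
v(\Tr(hy))+A(v)>\min_{i\le d}\tfrac1iv(\fa_i)+v(I).\qedhere
\]
\end{proof}

In positive relative dimension there is no characteristic polynomial. We obtain anticanonical sections from the tensor powers of $\phi$ instead.

\begin{proof}[Proof of Lemma \ref{key}]
Put $f=\phi(\eta)$, which we may assume is nonzero. We may also assume $v=\ord_F$, where $F$ is a prime divisor on a regular scheme $X'$ that is the blowup of an ideal $\fc\subseteq R$. Choosing $N+1$ generators of $\fc$ embeds $X'$ in $\bP^N_R$, with $\cO_{X'}(1)=\fc\cO_{X'}$.

The generic fiber $Y_K$ is smooth and proper over $K$, say of dimension $r$. Put $M=H^0(Y_K,\Omega^r_{Y_K/K})$. There is a $K$-linear map $\lambda\colon M\to K$ with $\phi(\theta\otimes\beta)=\lambda(\beta)$. Write $\eta=\theta\otimes\alpha$, so that $\lambda(\alpha)=f$. By Lemma \ref{hurwitz},
\[
a:=\inf_{w|v}w(\alpha)=\inf_{w|v}A_w(\eta)-A(v),
\]
and this is a real number because $A_w(\eta)>0$. We must prove that $v(\fa_\bullet)\le v(f)-a$.

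Fix $s\ge2$, and let $Y_K^s$ be the $s$-fold product over $K$, with projections $p_i$. Let $W$ be a resolution of the closure of $Y_K^s$ in $Y\times_X\dots\times_XY\times_XX'$ that does not change the generic fiber, and let $g\colon W\to X'$ be the projection. The space of regular top forms on $Y_K^s$ is $M^{\otimes s}$. For $\beta\in M^{\otimes s}$ define $\phi_s(\theta\otimes\beta)=\lambda^{\otimes s}(\beta)$.

\smallskip
\emph{Step 1: $\phi_s$ maps $H^0(W,\omega_W)$ into $\fa_{s-1}$.}
Since $\fa_{s-1}$ is reflexive, it suffices to check this over the local ring $V$ of a prime divisor of $X$. Let $z$ be a uniformizer and $k$ the coefficient of the divisor in $K_X$, so that $z^{-k}\theta$ generates $\omega_V$. Put $M_V=H^0(Y_V,\omega_{Y_V/V})\subseteq M$, a free $V$-module. Since $\phi$ takes values in $R$, we have $\lambda(M_V)\subseteq z^kV$.

The morphism $Y_V\to\Spec V$ is flat and a local complete intersection. Hence so is its $s$-fold fiber product $Y_V^s$, whose relative dualizing sheaf is $\bigotimes_ip_i^*\omega_{Y_V/V}$. By the K\"unneth formula, the global sections of this sheaf are $M_V^{\otimes s}$. The trace map of the proper morphism $W_V\to Y_V^s$ is the identity on generic fibers, so it gives an inclusion
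\[
H^0(W_V,\omega_W)\subseteq z^{-k}\theta\otimes M_V^{\otimes s}.
\]
The map $\phi_s$ sends the right side into $z^{(s-1)k}V=\fa_{s-1}V$.

\smallskip
\emph{Step 2: a local section along $F$.}
Let $t$ be a uniformizer of the valuation ring $\cO_v$, and let $b$ be the least integer greater than $-A(v)-sa$. We claim that
\[
\zeta=t^b\theta\otimes\alpha^{\otimes s},\qquad\text{where }\alpha^{\otimes s}=p_1^*\alpha\wedge\dots\wedge p_s^*\alpha,
\]
lies in the stalk of $g_*\omega_W$ at the generic point of $F$. It is regular on the generic fiber. So it suffices to show $A_w(\zeta)>0$ for each $w|v$ on the function field of a component of $W$.

Each $p_i$ is smooth on $Y_K^s$, so this component dominates $Y$ under each projection. By Lemma \ref{hurwitz}, $w$ restricts along $p_i$ to a divisorial valuation $w_i|v$ of $K(Y)$. We can therefore write $\alpha=y_i\dlog x_{i1}\wedge\dots\wedge\dlog x_{ir}$ with $w_i(y_i)\ge a$. Pulling back the $i$th expression by $p_i$ and taking the wedge product shows that $w(\alpha^{\otimes s})\ge sa$. Hence $A_w(\zeta)\ge b+A(v)+sa>0$.

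\smallskip
\emph{Step 3: passing to global sections.}
By Lemma \ref{gg}, the subsheaf $\fc^{N+1}\cdot g_*\omega_W$ of $g_*\omega_W$ is globally generated. So $t^{(N+1)v(\fc)}\zeta$ is an $\cO_v$-linear combination of elements of $H^0(W,\omega_W)$. Applying $\phi_s$ and using Step 1, we get $t^{(N+1)v(\fc)+b}f^s\in\fa_{s-1}\cO_v$. Therefore
\[
v(\fa_{s-1})\le s\,(v(f)-a)+(N+1)v(\fc)+1-A(v).
\]
Neither $N$ nor $\fc$ depends on $s$. Dividing by $s$ and letting $s\to\infty$ proves the lemma.
\end{proof}

Lemma \ref{key} treats one valuation at a time, while \eqref{Jm} requires a single $m$ that works for all of them. A small perturbation bridges this gap.

\begin{prop}\label{zero}
For every log cover $\pi$ we have $\sT^0_\pi(I)\subseteq\sJ(X,I)$.
\end{prop}

\begin{proof}
We may assume $Y$ is connected. Take $\phi\colon H^0(Y,\omega_Y)\to R$ and a section $\eta$ of $\omega_Y(-\fl{E_Y})$ with $f=\phi(\eta)\ne0$. Fix a resolution $Z\to X$, and a nonzero $c\in\fa_1\prod_k\sJ_k$ that vanishes on the images of its exceptional divisors.

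By Lemma \ref{snc} there is $\epsilon>0$ with $A_w(\eta)>w(I)+\epsilon w(c)$ for all divisorial $w$. Lemma \ref{key} then gives
\begin{equation}\label{slack}
A_v(f\theta)\ge v(\fa_\bullet)+v(I)+\epsilon v(c)\qquad\text{for all divisorial }v.
\end{equation}
The right side is positive for the exceptional divisors of $Z$, and $f\theta$ is a section of $\omega_X$. So $f\theta$ is regular on $Z$, and hence $A_v(f\theta)\ge A_Z(v)$ for all $v$.

Put $\gamma=\epsilon/\max(1,\max_ka_k)$. Since $v(c)\ge v(\fa_1)+\sum_kv(\sJ_k)$, inequality \eqref{slack} also gives
\[
A_v(f\theta)\ge(1+\gamma)\big(v(\fa_\bullet)+v(I)\big).
\]
Choose $n$ with $\frac1{1+\gamma}+\frac1n\le1$, and then choose $m$ as in Lemma \ref{uniform}. For every divisorial $v$,
\[
\tfrac1mv(\fa_m)+v(I)<v(\fa_\bullet)+v(I)+\tfrac1nA_Z(v)\le\Big(\frac1{1+\gamma}+\frac1n\Big)A_v(f\theta)\le A_v(f\theta).
\]
By \eqref{Jm}, $f\in\sJ_m(X,I)\subseteq\sJ(X,I)$.
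\end{proof}

Higher direct images reduce to this case by cutting with hypersurfaces, a device that goes back to \cite{Kol86}.

\begin{prop}\label{higher}
For every log cover $\pi$ and every $j\ge0$ we have $\sT^j_\pi(I)\subseteq\sJ(X,I)$.
\end{prop}

\begin{proof}
We use induction on $j$. The case $j=0$ is Proposition \ref{zero}, so let $j\ge1$.

By Chow's lemma and resolution, there is a proper birational morphism $q\colon Y'\to Y$ such that $\pi q$ is a projective log cover. By Lemma \ref{snc}, local sections of $\omega_Y(-\fl{E_Y})$ pull back to sections of $\omega_{Y'}(-\fl{E_{Y'}})$. Together with the trace, this gives maps
\[
\omega_Y(-\fl{E_Y})\to Rq_*\omega_{Y'}(-\fl{E_{Y'}})\to Rq_*\omega_{Y'}\to\omega_Y.
\]
Their composite agrees with the inclusion at the generic points, so it is the inclusion. Thus $\sT^j_\pi(I)\subseteq\sT^j_{\pi q}(I)$, and we may assume $\pi$ is projective.

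Choose a very ample $\cL$ with $H^j(Y,\omega_Y(-\fl{E_Y})\otimes\cL)=0$. By Bertini, a general $D\in|\cL|$ is regular and transverse to $E_Y$. The connecting maps of the adjunction sequences give a commutative square
\[
\begin{array}{ccc}
H^{j-1}(D,\omega_D(-\fl{E_Y|_D}))&\longrightarrow&H^j(Y,\omega_Y(-\fl{E_Y}))\\
\downarrow&&\downarrow\\
H^{j-1}(D,\omega_D)&\longrightarrow&H^j(Y,\omega_Y)
\end{array}
\]
whose top arrow is surjective. Components of $D$ that do not dominate $X$ contribute torsion modules, which every map to $R$ kills. If there are no other components, then $\sT^j_\pi(I)=0$. Otherwise the dominant components form a log cover $\pi'$, and $\sT^j_\pi(I)\subseteq\sT^{j-1}_{\pi'}(I)\subseteq\sJ(X,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $X$ need not be local. All the sheaves involved are coherent, and their formation commutes with localization. So the containments $\supseteq$ in (1) and (3) follow from Propositions \ref{higher} and \ref{charpoly}.

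Fix $x\in X$ and apply Propositions \ref{cy} and \ref{spectral} to $\cO_{X,x}$. The generic fibers of the resulting covers are smooth and projective over $K$. Taking closures in projective space over $X$ and resolving, we obtain log covers of $(X,I)$ with the same generic fibers. By \eqref{sections}, their direct images have the same stalks at $x$ as before. The maps constructed on these stalks extend to a neighborhood of $x$ and keep their properties there. This proves (2) and the rest of (3), and (2) gives the remaining containment in (1).
\end{proof}

\begin{remark}
The bound $d\ge2$ is needed. For the cone over the Veronese surface one has $\sJ_1(X)=\cO_X$, but a resolution has $\pi_*\omega_Y=\omega_X$, which is not free. Properness is needed as well. For any $X$, let $Y$ be the $\mathbb G_m$-torsor of the canonical sheaf of a resolution. Then $\omega_Y\cong\cO_Y$, and $\cO_X$ is a summand of its direct image.
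\end{remark}

The standard cyclic covering trick allows us to twist the canonical sheaf.

\begin{lemma}\label{twist}
Let $X=\Spec R$ be local and let $Y\to X$ be a connected cover. Let $D$ be a divisor on $Y$ with $D\sim_\bQ B+S$, where $S$ is a semiample $\bQ$-divisor and $B$ is a $\bQ$-divisor with snc support and $\fl B=0$. Then every $R$-linear map $H^0(Y,\omega_Y(D))\to R$ has image in $\sJ(X)$.
\end{lemma}

\begin{proof}
By Bertini we may absorb $S$ into $B$. Write $n(B-D)=\div g$ with $g\in L=K(Y)$. Let $Y'$ be a cover with function field $L(u)$, where $u^n=g$. Apply Lemma \ref{snc} with $E=B-D$, together with \eqref{finite}. We find that $\eta\mapsto\eta/u$ maps $H^0(Y,\omega_Y(D))$ to $H^0(Y',\omega_{Y'})$, and that $\eta'\mapsto\Tr(u\eta')$ maps back. The composite is multiplication by $[L(u):L]$. So the first module is a summand of the second, and Proposition \ref{zero} applies.
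\end{proof}

\begin{proof}[Proof of Corollary \ref{klt}]
Theorem \ref{main}(2) gives (1)$\Rightarrow$(2), and Theorem \ref{main}(1) gives (3)$\Rightarrow$(1). The implications (2)$\Rightarrow$(4) and (5)$\Rightarrow$(3) are clear.

For (4)$\Rightarrow$(1) we argue as in \cite{LPS20}. Since $X$ is local, we may assume $Y$ is connected. Passing to a higher model does not change $H^0(Y,\omega_Y^{\otimes m})$, so we may assume $|mK_Y|=|M|+F$ with $|M|$ free and with fixed part $F$ of snc support. Put
\[
D=(m-1)K_Y-\fl{\tfrac{m-1}mF}\ \sim_\bQ\ \big(\tfrac{m-1}mF-\fl{\tfrac{m-1}mF}\big)+\tfrac{m-1}mM.
\]
Then $H^0(Y,\omega_Y(D))=H^0(Y,\omega_Y^{\otimes m})$, and Lemma \ref{twist} gives $\sJ(X)=\cO_X$.

For (1)$\Rightarrow$(5), Theorem \ref{main}(3) provides an alteration $\rho\colon Z\to X$ such that $\cO_X$ is a summand of $\rho_*\omega_Z$. Since $X$ is local, we may replace $Z$ by one of its components. We have $\rho_*\omega_Z=R\rho_*\omega_Z$ by \cite[Theorem B(i)]{Mur25}. If $\pi=\rho q$, then $q$ is proper and surjective. As $Z$ is regular, $\cO_Z\to Rq_*\cO_Y$ splits by the Kov\'acs--Bhatt theorem for excellent schemes \cite[Theorem 9.5]{Mur25}. By duality $\omega_Z$ is a summand of $Rq_*\omega_Y[r]$. Now apply $R\rho_*$.
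\end{proof}

Lemma \ref{twist} also yields the following statement. For varieties it is known through the canonical bundle formula, by work of Ambro \cite{Amb05} and Fujino--Gongyo \cite{FG12}.

\begin{cor}
Let $Y\to X$ be a proper surjection from a normal integral scheme. Suppose that $(Y,\Delta)$ is klt, with $\Delta\ge0$, and that $-(K_Y+\Delta)$ is semiample over $X$. Then $X$ has klt type.
\end{cor}

\begin{proof}
We may assume $X=\Spec R$ is local. On a log resolution $q\colon Y'\to Y$ write $K_{Y'}+\Delta'=q^*(K_Y+\Delta)$. Lemma \ref{twist} applies to $D=-K_{Y'}-\fl{\Delta'}$, and $H^0(Y',\omega_{Y'}(D))=H^0(Y,\cO_Y)$. This ring is a finite extension domain of $R$, so the normalized trace maps it onto $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
(1) If the algebra is finitely generated, there is $m\ge2$ with $\fa_{km}=\fa_m^k$ for all $k$. Then $\sJ_m(X,I)=\sJ(X,I)$ for all $I$, and $d=m$ works by Theorem \ref{main}(3).

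Conversely, suppose $d$ works and put $m=d!$. Proposition \ref{charpoly} gives $\sJ_m(X,I)=\sJ_{km}(X,I)$ for all $k$ and $I$. Assume that $v(\fa_{km})<kv(\fa_m)$ for some $k$ and some $v=\ord_F$. Take a log resolution $X'$ on which $F$ appears and which is the blowup of an ideal $\fc$, such that
\[
\fa_m\cO_{X'}=\cO_{X'}(-mD),\qquad\fa_{km}\cO_{X'}=\cO_{X'}(-kmD'),\qquad\fc\cO_{X'}=\cO_{X'}(-G),
\]
and $D+D'+G$ has snc support. Then $D'\le D$, with strict inequality along $F$. After replacing $\fc$ by $\fc\fa_m$, we have $v(G)>0$, and $-G$ is still ample.

Choose a rational $t>0$ for which $v(D+tG)$ is an integer. After adding a large integer to $t$, the sheaf $\omega_{X'}(-\fl{D'+tG})$ is globally generated. It strictly contains $\omega_{X'}(-\fl{D+tG})$, so $\sJ_{km}(X,\fc^t)\ne\sJ_m(X,\fc^t)$. This is a contradiction.

Thus $\fa_{km}$ lies in the integral closure of $\fa_m^k$ for every $k$. By excellence, $\bigoplus_k\fa_{km}$ is a finite module over the Rees algebra of $\fa_m$. So are its submodules $\bigoplus_k\fa_{km+i}$ for $0\le i<m$. Hence $\bigoplus_n\fa_n$ is finitely generated.

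(3) Let $g$ be an equation of $m(K_X+\Delta)$. Then $g\in\fa_m$, and the klt condition says that $A(v)>\frac1mv(g)$ for all $v$. So $\sJ_{\le d}(X)=\cO_X$ for $d=\max(m,2)$, and Theorem \ref{main}(3) applies.

(2) Put $d=\delta(X)$ and let $v=\ord_F$. By Proposition \ref{charpoly} there is $i\le d$ with $A(v)-\frac1iv(\fa_i)>0$. This number lies in $\frac1i\mathbb Z$, so it is at least $1/d$. Since $\frac1iv(\fa_i)\ge v(K_X)$, the log discrepancy $A(v)-v(K_X)$ is at least $1/d$ too. For the last claim, take the vertex of the cone over the rational normal curve of degree $2d$. Here $a(X)=1/d$ and $dK_X$ is Cartier, so $\delta(X)=d$ by (3).
\end{proof}

\section{Positive characteristic}

\subsection*{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$. Direct images of relative canonical sheaves need not be positive over $k$. Moret-Bailly \cite{MB81} constructed a projective abelian scheme of relative dimension two over $\bP^1_k$ with Lie algebra $\cO(1)\oplus\cO(-p)$; see also \cite[Section 3]{RS20}. Let $\rho\colon\mathcal A\to\bP^1_k$ be its dual. Then $R^1\rho_*\cO_{\mathcal A}\cong\cO(1)\oplus\cO(-p)$, and relative duality gives
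\begin{equation}\label{mb}
R^1\rho_*\omega_{\mathcal A/\bP^1}\cong\cO(-1)\oplus\cO(p),
\end{equation}
compatibly with base change.

Now let $R$ be a normal domain essentially of finite type over $k$. Its test ideal $\tau(R)$ is the smallest nonzero ideal that is stable under all $R$-linear maps $F^e_*R\to R$. For a proper surjection $Y\to\Spec R$ with $Y$ normal and integral, the module $M=H^j(Y,\omega_Y)$ carries Frobenius trace maps $T^e\colon F^e_*M\to M$. Put
\[
\tau(M)=\bigcap_{0\ne c\in R}\ \sum_{e\ge0}T^e\big(F^e_*(cM)\big).
\]
If $Y=\Spec S$ is finite over $\Spec R$ and $j=0$, this is the parameter test module $\tau(\omega_S)$, the smallest nonzero $T$-stable submodule of $\omega_S$. Indeed, each sum is such a submodule, and it equals $\tau(\omega_S)$ once $c\,\omega_S\subseteq\tau(\omega_S)$.

\subsection*{Results}

\begin{proof}[Proof of Proposition \ref{fail}]
Choose a smooth projective curve $C$ of genus $\gamma\ge2$ and a finite map $h\colon C\to\bP^1_k$ of degree greater than $2\gamma-2$. The line bundle $\cL=h^*\cO(1)\otimes\omega_C^{-1}$ is ample. Let $X=\Spec R$ with $R=\bigoplus_{n\ge0}H^0(C,\cL^n)$. It has the resolution $X'=\Spec_C\bigoplus_{n\ge0}\cL^n$. The exceptional curve has numerical discrepancy $-1-(2\gamma-2)/\deg\cL<-1$, so no boundary makes $X$ log canonical.

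Let $q\colon X'\to C\to\bP^1_k$ be the composite. The sheaf $\omega_{X'}$ is the pullback of $\omega_C\otimes\cL$, so $\omega_{X'}\cong q^*\cO(1)$. Let $g\colon W\to X'$ be the base change of $\mathcal A$ along $q$. By \eqref{mb},
\[
R^1g_*\omega_W\cong\cO_{X'}\oplus q^*\cO(p+1).
\]
Coherent sheaves on $X'$ have no $H^2$, because the fibers of $X'\to X$ have dimension at most one. The Leray spectral sequence therefore gives surjections
\[
H^1(W,\omega_W)\to H^0(X',R^1g_*\omega_W)\to R.
\]
The variety $W$ is a smooth fourfold, projective over $X$. By Bertini and Serre vanishing, it contains a smooth irreducible hypersurface $Y$ with $H^1(W,\omega_W(Y))=0$. By adjunction, $H^0(Y,\omega_Y)$ surjects onto $H^1(W,\omega_W)$, and hence onto $R$. This surjection splits, and it forces the projective morphism $Y\to X$ to be surjective.
\end{proof}

The correct analog of Theorem \ref{main}(1) is formal, in the spirit of \cite{ES14}. For finite extensions it appears in \cite{McD23} when $p>2$; see also \cite{EMRS25}.

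\begin{prop}\label{test}
For every $p>0$,
\[
\tau(R)=\sum_M\image\big(\Hom_R(M,R)\otimes_R\tau(M)\to R\big),
\]
where $M$ runs over the modules $H^j(Y,\omega_Y)$ with $j\ge0$ and with $Y\to\Spec R$ a proper surjection from a normal integral scheme.
\end{prop}

\begin{proof}
Let $\phi\colon M\to R$, $\eta\in M$ and $0\ne c\in\tau(R)$. The map $F^e_*x\mapsto\phi(T^e(F^e_*(x\eta)))$ is an $R$-linear map $F^e_*R\to R$, so it sends $F^e_*c$ into $\tau(R)$. Hence $\phi(\tau(M))\subseteq\tau(R)$.

Conversely, embed $\omega_R$ in $R$, and let $J\ne0$ be the image of $\tau(\omega_R)$. Take $Y\to\Spec R$ to be the $e$th Frobenius. Then $M=F^e_*\omega_R$ and $\tau(M)=F^e_*\tau(\omega_R)$, so the right side contains $\psi(F^e_*J)$ for every $\psi\colon F^e_*R\to R$. The sum of these ideals, over all $e\ge0$ and all $\psi$, is nonzero and stable under all such maps. It therefore contains $\tau(R)$.
\end{proof}

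\end{document}
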